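# The Bernstein problem for maximal hypersurfaces in asymptotically flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartnik asked whether the Bernstein theorem of Calabi and Cheng–Yau extends to asymptotically flat spacetimes. We prove that it does for maximal hypersurfaces confined to a region $|t|\le\theta|x|$ with $\theta<1$, and that it fails without this restriction. In the extended Schwarzschild spacetime, every maximal Cauchy hypersurface has an asymptotic slope in the closed unit ball at each end, and every pair of slopes occurs. We classify those whose slopes lie in the open ball. An end with a slope of length one is smooth and spacelike, but it is not asymptotically flat in any chart. Such slopes also occur in a general class of spacetimes without null lines.

## 1. Introduction

A hypersurface is *maximal* if it is smooth, spacelike and has zero mean curvature. Calabi [Ca] and Cheng–Yau [CY] proved that an entire maximal graph in Minkowski space is a hyperplane $t=a\cdot x+c$ with $|a|<1$. Bartnik's list of open problems [B3] asks for an extension to asymptotically flat spacetimes. The natural statement would be that an entire maximal hypersurface is asymptotically flat, and is determined by its asymptotic boost and time translation. See [Co] for a recent discussion of the problem.

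**Previous results.** In Minkowski space, Hong and Yuan [HY] proved that every maximal graph over an exterior domain has an asymptotic slope $a$ with $|a|<1$, and they found its expansion at infinity.

In curved spacetimes, the results we know of concern hypersurfaces whose asymptotics are prescribed. They are due to Bartnik [B1], Bartnik–Chruściel–Ó Murchadha [BCO], Chruściel–Wald [CWa] and Chen–Wu [CWu]. Most recently, as a step towards Bartnik's problem, Cogo [Co] constructed a maximal hypersurface through the bifurcation sphere of Schwarzschild for each boost. In our notation its slopes satisfy $a_-=-a_+$ and $|a_+|<1$.

**Conventions.** Throughout, $n\ge3$, $0<\tau<1$, $\eta=-dt^2+|dx|^2$, and all metrics are smooth. We write $f=O_k(|x|^\mu)$ if $|D^jf|\le C|x|^{\mu-j}$ for $j\le k$.

- A graph $t=u(x)$ has *slope* $a$ if $u=a\cdot x+o(|x|)$.
- An end of a spacelike hypersurface is *asymptotically flat* if, in some chart $y$ and for some $\epsilon>0$, its metric is $\delta+O_1(|y|^{-\epsilon})$ and its second fundamental form satisfies $|II|=O(|y|^{-1-\epsilon})$.
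- The *timelike convergence condition* (TCC) is $\mathrm{Ric}(v,v)\ge0$ for timelike $v$.
- A *null line* is an inextendible achronal null geodesic.

Let $U$ be $\mathbb R^n$ or $\{|x|\ge R_0\}$. A Lorentzian metric $g$ on $\mathbb R\times U$ is *weakly asymptotically flat* if, for some $\kappa\ge1$,
$$|g-\eta|\le\kappa(1+|x|)^{-\tau},$$
nonzero vectors with $\kappa|dx|\le|dt|$ are timelike, and causal vectors satisfy $|dx|\le\kappa|dt|$.

**Theorem A (existence of the slope).** *Let $g$ be weakly asymptotically flat and let $u$ be a maximal graph over $U$. Suppose that either (i) $g$ is independent of $t$, or (ii) $U=\mathbb R^n$ and TCC holds. Then, for some $a$ with $|a|\le1$,*
$$u=a\cdot x+O(|x|^{1-\beta}),\qquad \beta=\frac{\tau}{8(n+2)} .$$

**Theorem B (the Bernstein theorem in a boost domain).** *Let $0<\theta<\theta'\le1$. Let $g$ be a metric on $\{|x|>R_0,\ |t|<\theta'|x|\}$ with $|\partial^k(g-\eta)|\le C|x|^{-\tau-k}$ for $k\le3$. Consider maximal graphs over exterior domains that satisfy $|u|\le\theta|x|$.*

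*(a) Each such graph satisfies $u=a\cdot x+O_2(|x|^{1-\tau})$ with $|a|\le\theta$. In particular, it is asymptotically flat.*

*(b) Two such graphs with the same slope differ by $c+O(|x|^{-\tau})$ for a constant $c$.*

*(c) Let $M_1,M_2$ be maximal Cauchy hypersurfaces of a spacetime satisfying TCC. Suppose that, outside compact sets, they are finite nonempty unions of such graphs in the same coordinate regions. If in every end the slopes agree and $c=0$, then $M_1=M_2$.*

Let $\mathcal K$ be the four-dimensional maximally extended Schwarzschild spacetime of mass $m>0$. In each of its two exteriors we use isotropic coordinates $(t,x)$, with $t$ increasing to the future. A spacelike Cauchy hypersurface is a graph $t=u_\pm(x)$ in each exterior.

**Theorem C (Schwarzschild).**

*(a) Every maximal Cauchy hypersurface of $\mathcal K$ has slopes $a_+,a_-$ with $|a_\pm|\le1$.*

*(b) For every pair $a_+,a_-$ with $|a_\pm|\le1$, there is a maximal Cauchy hypersurface $M^0$ with these slopes. It satisfies $|u^0_\pm|\le|x|+m\log|x|+C$ for large $|x|$.*

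*(c) If $|a_\pm|<1$, all maximal Cauchy hypersurfaces with these slopes are asymptotically flat. The limits $c_\pm=\lim_{|x|\to\infty}(u_\pm-u^0_\pm)$ exist and put them in bijection with $\mathbb R^2$.*

*(d) An end whose slope has length one is not asymptotically flat.*

Thus the asymptotically flat maximal Cauchy hypersurfaces of $\mathcal K$ form exactly an eight-parameter family. But there are other maximal Cauchy hypersurfaces, so **the unrestricted Bernstein statement is false for every $m>0$**. The failure does not depend on symmetry or on the horizon.

**Theorem D.** *Let $g$ be a weakly asymptotically flat metric on $\mathbb R^{1+n}$ that satisfies TCC and has no null lines. For every point $p$ and every $a$ with $|a|\le1$, there is an entire maximal graph through $p$ with slope $a$.*

Under TCC, null lines are absent if $g$ is null geodesically complete and satisfies the null generic condition [HE, Proposition 4.4.5].

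For $|a|=1$ we do not prove uniqueness, nor completeness of the induced metric.

**Method.** The key idea comes from [HY, §§3–4]. One fills the hole by solving the Minkowski Dirichlet problem on large balls, compares the fillings with the given solution, and controls them by the entire Bernstein theorem. Hong and Yuan then exclude null limits by an exact comparison principle, which is unavailable for a curved metric.

We make the filling argument quantitative, with constants that stay bounded as the slope approaches one. We can then let the boost tend to infinity while keeping control of the slope. In Minkowski space the limit is a null hyperplane. When there are no null lines, the limit must remain spacelike.

## 2. Preliminaries

We use the following facts about Minkowski space, also recalled in [HY, §2]. A 1-Lipschitz function is *area maximizing* if it maximizes $\int\sqrt{1-|Dh|^2}$ for its own boundary values on bounded domains. Maximal graphs over balls are area maximizing, by concavity.

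**(M1)** [BS] If $v$ has Lipschitz constant less than one on a closed ball, there is a maximal graph over the ball with boundary values $v$.

**(M2)** [BS, Lemma 1.3], [E, Theorem F] Locally uniform limits of area maximizing functions are area maximizing. Entire area maximizing functions are affine.

We also use three results of Bartnik [B2]. The *tilt* of a spacelike hypersurface is $\nu=-g(\mathbf n,V)$, where $\mathbf n$ is its future unit normal and $V$ is a reference future unit timelike field. We take $V$ parallel to $\partial_t$.

**(B1) Gradient estimate** [B2, Theorem 3.1]. Let $M$ be maximal, and let $\sigma$ be a function such that $M\cap\{\sigma\ge0\}$ is compact and misses $\partial M$. Suppose that, near this set, $g,g^{-1},V,\sigma$ have $C^2$ norms at most $A$, and $g(\nabla\sigma,\nabla\sigma)\le-1/A$. Then $\nu\le C(n,A,\delta)$ where $\sigma\ge\delta>0$.

In the next two statements the spacetime is a globally hyperbolic manifold $\mathbb R\times\Sigma$ with timelike vertical lines, and graphs are taken over $\Sigma$. An entire spacelike graph is acausal, since future causal curves can cross it only upwards.

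**(B2) Compactness** [B2, §3]. Let achronal graphs $M_j$ converge locally uniformly to $M$. Suppose that on each compact subset of an open set $O$ they are eventually maximal. Then each point of $M\cap O$ satisfies one of the following:

- near it, $M$ is maximal and the convergence is smooth;
- it lies on a null geodesic that stays in $M$, in both directions, for as long as it stays in $O$.

**(B3) Dirichlet problem** [B2, §§4, 6]. Let $S$ be an entire spacelike graph, and let $\Omega\Subset S$ be a smooth domain whose domain of dependence is relatively compact. Among the achronal graphs that agree with $S$ outside $\Omega$, there is one of largest area over $\Omega$, and it is maximal over $\Omega$.

Uniqueness will come from a standard argument that goes back to Brill and Flaherty [BF]. Let $d$ denote the Lorentzian distance.

**Lemma 1.** *Let $M_1,M_2$ be connected, noncompact, achronal hypersurfaces without edge in a globally hyperbolic spacetime satisfying TCC. Suppose that both are maximal outside $M_1\cap M_2$, and that $\{(p,q)\in M_1\times M_2: d(p,q)\ge l\}$ is compact for each $l>0$. Then $d=0$ on $M_1\times M_2$.*

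*Proof.* Otherwise $d$ attains a maximum $l>0$. The set $Z$ of first components of maximizing pairs is compact. Let $(p,q)$ be a maximizing pair. By achronality, neither point is in $M_1\cap M_2$. A maximizing geodesic from $p$ to $q$ is normal to both hypersurfaces, and its interior contains no focal point of either.

Move a small neighbourhood of $p$ a distance $l/2$ along future normal geodesics. Move a small neighbourhood of $q$ a distance $l/2$ along past normal geodesics. This gives smooth spacelike hypersurfaces $\Sigma_1,\Sigma_2$, tangent at the midpoint of the geodesic.

The Raychaudhuri equation gives $H(\Sigma_1)\le0\le H(\Sigma_2)$, where $H=\operatorname{div}\mathbf n$. Since $l$ is the maximum, no point of $\Sigma_1$ lies in the chronological past of $\Sigma_2$. By the strong maximum principle, $\Sigma_1$ and $\Sigma_2$ coincide near the midpoint. So $Z$ is open in $M_1$, which is impossible. ∎

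Applying the lemma in both orders, we see that under TCC two entire achronal graphs coincide if they agree outside a compact set and are maximal where they differ.

## 3. A Hessian estimate independent of the slope

**Lemma 2.** *If $h$ is a maximal graph over $B_R$ in Minkowski space, then $|D^2h|\le C(n)/R$ on $B_{R/2}$.*

*Proof.* Here $\nu=(1-|Dh|^2)^{-1/2}$ and $II_{ij}=\nu h_{ij}$. The induced metric is at most the Euclidean one, so $|D^2h|\le\phi:=|II|/\nu$. It suffices to bound $(1-|x|)\phi$ for solutions on the closed unit ball.

Suppose there is no bound. Choose solutions $h_j$ and maximum points $x_j$ of $(1-|x|)\phi_j$ such that
$$K_j:=\tfrac12(1-|x_j|)\phi_j(x_j)\to\infty .$$
On the ball of radius $(1-|x_j|)/2$ about $x_j$ we have $\phi_j\le2\phi_j(x_j)$. Translate and dilate so that $x_j=0$, $h_j(0)=0$ and $|II|(0)=1$. Put $\gamma_j=\nu(0)$. Then
$$|II|\le2\nu/\gamma_j\quad\text{over }B_{K_j\gamma_j}.$$

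The intrinsic gradient satisfies $|\nabla\nu|\le\nu|II|$, so $|\nabla(\gamma_j/\nu)|\le2$. Along any curve on the graph that starts at the origin and has intrinsic length at most $1/4$, we therefore have
$$\nu\le2\gamma_j,\qquad |II|\le4. \tag{1}$$
Such a curve stays over $B_{K_j\gamma_j}$, because its projection has Euclidean length at most $\gamma_j/2$.

Extend $h_j$ to a 1-Lipschitz function on $\mathbb R^n$, and apply the boost that makes the tangent plane at the origin horizontal. The image is achronal and meets every timelike line, so it is the graph of an entire 1-Lipschitz function $\tilde h_j$. The inverse boost sends a point $(t',x')$ with $|t'|\le|x'|$ to a point with $|x|\le2\gamma_j|x'|$. Hence $\tilde h_j$ is maximal on $B_{K_j/2}$. By (M2), a subsequence converges locally uniformly to an affine function.

Radial curves over $B_{1/4}$ in the graph of $\tilde h_j$ have intrinsic length at most $1/4$. By (1), $|II|\le4$ there, so the normal makes a hyperbolic angle of at most $1$ with the vertical. Thus the $\tilde h_j$ are uniformly spacelike and bounded in $C^2(B_{1/4})$. By Schauder estimates, the convergence is in $C^2$ near $0$. This contradicts $|D^2\tilde h_j(0)|=1$. ∎

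## 4. Filling the hole

Let $g$ be weakly asymptotically flat. Put $U_R=U\cap B_R$ and fix $x_0\in U$.

Call a locally Lipschitz function $w$ *admissible* if almost every tangent plane of its graph is spacelike or null. Constants are admissible, and admissible functions satisfy $|Dw|\le\kappa$. Entire admissible graphs are exactly the entire achronal graphs.

The area density is $L[w]=L(w,x,Dw)$, where
$$L(t,x,p)^2=\det(g_{ij}+g_{0i}p_j+g_{0j}p_i+g_{00}p_ip_j).$$
The determinant is positive exactly when the plane with gradient $p$ is spacelike. With $\varepsilon=C_1R^{-\tau/2}$ and $C_1=C_1(n,\kappa)$, we have
$$|L^2-(1-|p|^2)|\le\varepsilon\qquad\text{for }|x|\ge\sqrt R,\ |p|\le\kappa. \tag{2}$$
Take $R$ so large that $\varepsilon<1$. Where $|x|\ge\sqrt R$, admissible gradients satisfy $|p|^2\le1+\varepsilon$, and planes with $|p|\le1-\varepsilon$ are spacelike.

An admissible $u$ is *$\Lambda$-maximizing on $U_R$* if
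$$\int_{U_R}L[w]\le\int_{U_R}L[u]+\Lambda R^{n-\tau} \tag{3}$$
for all admissible $w$ with $w=u$ on $\partial B_R$. No condition is imposed on the inner boundary.

**Proposition 3.** *Suppose that $u$ is $\Lambda$-maximizing on $U_R$ for every finite $R\in[R_1,R_*]$.*

*(i) If $R_*=\infty$, there is $a$ with $|a|\le1$ such that*
$$|u(x)-u(x_0)-a\cdot x|\le C(1+|x|)^{1-\beta}\quad\text{on }U_{R_*}. \tag{4}$$

*(ii) Suppose $R_*<\infty$ and $|u-c-a\cdot x|\le\Lambda R_*^{1-\tau/2}$ on $\partial B_{R_*}$, for some $c$ and some $|a|\le1$. Then (4) holds with this $a$.*

*The constant $C$ depends only on $n,\tau,\kappa,R_0,R_1,x_0,\Lambda$.*

*Proof.* Since $|Du|\le\kappa$, only large radii matter. Fix a large $R\le R_*$, and put $F(p)=\sqrt{1-|p|^2}$.

*Step 1: the filling.* For a function $f$ with $|Df|\le\kappa$, define
$$f^\flat=f(x_0)+(1-\varepsilon)P\big(f-f(x_0)\big),\qquad P(s)=\operatorname{sgn}(s)\big(|s|-C_2\sqrt R\big)_+ .$$
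Choose $C_2$ so that $f^\flat$ is constant on $U_{2\sqrt R}$ for every such $f$. Then, on $U_R$,
$$|Df^\flat|\le(1-\varepsilon)|Df|,\qquad |f^\flat-f|\le e/2,\qquad\text{where } e:=C_3R^{1-\tau/2}.$$

Let $v=u^\flat$, extended as a constant across the hole. Then $|Dv|\le(1-\varepsilon)\sqrt{1+\varepsilon}<1$ on $B_R$. By (M1) there is a Minkowski maximal graph $h$ over $B_R$ with boundary values $v$.

For every constant $k$, the function $h^\flat+k$ is admissible for $g$. By (2), for $|x|\ge\sqrt R$,
$$L[u]\le F(Dv)+\sqrt\varepsilon,\qquad L[h^\flat+k]\ge F(Dh)-\sqrt\varepsilon. \tag{5}$$

*Step 2: the filling is close to $u$.* Put $\psi=v-h$. The sets $\{|\psi-3je|\le e\}$, for $1\le j\le\lceil R^{\tau/4}\rceil$, are disjoint. So there is a level $k$ with
$$3e\le k\le CR^{1-\tau/4},\qquad \big|\{|\psi-k|\le e\}\big|\le CR^{n-\tau/4}.$$
Let $E=\{\psi>k\}\subset B_R$ and $E'=\{u>h^\flat+k\}\subset U_R$. Their symmetric difference lies in $B_{\sqrt R}\cup\{|\psi-k|\le e\}$.

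The function $\min(u,h^\flat+k)$ is admissible and equals $u$ on $\partial B_R$. So (3) gives
$$\int_{E'}\big(L[h^\flat+k]-L[u]\big)\le\Lambda R^{n-\tau}.$$
All the densities are bounded. Using (5), we obtain
$$\int_E\big(F(Dh)-F(Dv)\big)\le CR^{n-\tau/4}.$$

The function $\varphi=(\psi-k)_+$ has compact support in $B_R$. Since $D^2F\le-I$ and $\operatorname{div}F_p(Dh)=0$,
$$\int_E\big(F(Dh)-F(Dv)\big)\ge-\int F_p(Dh)\cdot D\varphi+\frac12\int|D\varphi|^2=\frac12\int|D\varphi|^2 .$$
As $\varphi$ is 2-Lipschitz, Poincaré's inequality gives
$$(\max\varphi)^{n+2}\le C\int\varphi^2\le CR^{n+2-\tau/4}.$$
Thus $\psi\le CR^{1-2\beta}$. The same argument, with competitors $\max(u,h^\flat-k)$, bounds $-\psi$. Therefore
$$|u-h|\le CR^{1-2\beta}\quad\text{on }U_R. \tag{6}$$

*Step 3: the slopes converge.* Put $a_R=Dh(0)$, so that $|a_R|<1$. By (6) and Lemma 2,
$$|u(x)-u(x_0)-a_R\cdot x|\le CR^{1-2\beta}\qquad\text{for }x\in U,\ |x|\le R^{1-\beta}. \tag{7}$$
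Comparing two radii gives $|a_R-a_{R'}|\le CR^{-\beta}$ whenever $R\le R'\le\min(2R,R_*)$.

In case (i), dyadic summation gives a limit $a$ with $|a_R-a|\le CR^{-\beta}$. Apply (7) with $|x|=R^{1-\beta}$. Since $1-2\beta\le(1-\beta)^2$, we obtain (4).

In case (ii), first take $R=R_*$. The function $h-c-a\cdot x$ solves a linear elliptic equation without lower order terms, so it is bounded by its boundary values. By (6),
$$|u-u(x_0)-a\cdot x|\le CR_*^{1-2\beta}\quad\text{on }U_{R_*}.$$
This proves (4) for $|x|\ge R_*^{1-\beta}$. Together with (7), it gives $|a_{R_*}-a|\le CR_*^{-\beta}$. Dyadic summation then handles smaller $|x|$ as before. ∎

**Lemma 4.** *Suppose that $g$ is independent of $t$, and that $u$ is maximal on $U_R$ and continuous up to $\partial B_R$, with $R$ large. Then $u$ is $\Lambda$-maximizing on $U_R$, where $\Lambda$ depends only on $g$ and on a bound for the tilt over $\partial U$.*

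*Proof.* We have
$$L=\sqrt{-\det g}\,\sqrt{-g^{-1}(dt-p\cdot dx,\ dt-p\cdot dx)}.$$
By the reverse triangle inequality, $L$ is concave in $p$. The maximal surface equation is $\operatorname{div}L_p(x,Du)=0$. If $w$ is admissible and equals $u$ near $\partial B_R$, then $|w-u|\le CR$ and
$$\int_{U_R}\big(L[w]-L[u]\big)\le\int_{U_R}L_p(x,Du)\cdot D(w-u)\le CR\int_{\partial U}|L_p(x,Du)|. \tag{8}$$
For a general competitor $w$, apply this to the median of $w-\delta$, $u$ and $w+\delta$, and let $\delta\to0$. ∎

## 5. Proofs of Theorems A and D

**Proof of Theorem A.** Case (i) follows from Lemma 4 and Proposition 3(i).

In case (ii), the conditions on the light cones make $t$ a Cauchy time function. They also show that a bounded piece of a spacelike graph has a bounded domain of dependence, because straight lines of coordinate speed at most $1/\kappa$ are timelike. So (B3) gives an area maximizer over each $B_R$ with boundary values $u$. By Lemma 1 it equals $u$. Hence (3) holds with $\Lambda=0$, and Proposition 3(i) applies. ∎

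We next construct boundary data for a given slope $|a|\le1$. Choose a smooth odd function $\chi$ that vanishes on $[-\sqrt R,\sqrt R]$ and satisfies $0\le\chi'\le1$ and $|\chi(s)-s|\le2\sqrt R$. Put
$$\ell_{R,a}(x)=(1-\varepsilon)\chi(a\cdot x). \tag{9}$$
This function is odd and vanishes on $B_{\sqrt R}$. It satisfies $|\ell_{R,a}-a\cdot x|\le CR^{1-\tau/2}$ on $B_R$. By (2), the graph of $\ell_{R,a}+c$ is spacelike for every constant $c$.

**Proof of Theorem D.** Write $p=(t_0,x_0)$. Let $u_{R,c}$ be the solution given by (B3) over $B_R$ for the graph of $\ell_{R,a}+c$.

This solution depends continuously on $c$. Indeed, let $c_j\to c$. Any subsequential uniform limit of $u_{R,c_j}$ is maximal over $B_R$ by (B2), because no null geodesic joins two points of its boundary. By Lemma 1 the limit is $u_{R,c}$.

Since $|u_{R,c}-c|\le CR$ on $B_R$, we can choose $c$ so that $u_{R,c}(x_0)=t_0$. The solution maximizes area on all smaller balls. So Proposition 3(ii) gives (4), uniformly in $R$.

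Let $R\to\infty$. A subsequence converges to an entire achronal graph through $p$ that satisfies (4). There are no null lines, so the limit is maximal by (B2). ∎

## 6. Proof of Theorem B

*Gradient bound.* Take a point of the graph far out, and rescale so that it becomes $(t_1,x_1)$ with $|x_1|=1$. The rescaled metrics tend to $\eta$ in $C^3$ on compact subsets of $\{|t|<\theta'|x|\}$.

Let $\delta=(1-\theta)/4$. In the future Minkowski cone of $(t_1-2\delta,x_1)$, put
$$\sigma=\sqrt{(t-t_1+2\delta)^2-|x-x_1|^2}-\delta,$$
and put $\sigma=-\delta$ elsewhere. Points of the graph in this cone satisfy $\big||x|-1\big|\le\theta|x|+\theta+2\delta$, and hence $\delta\le|x|\le1/\delta$. Since $\sigma(t_1,x_1)=\delta$, (B1) bounds the tilt uniformly. Therefore $\limsup_{|x|\to\infty}|Du|<1$.

The equation has the form
$$Q[u]:=A^{ij}(u,x,Du)\,u_{ij}+A^0(u,x,Du)=0. \tag{10}$$
Here $A^{ij}$ is the inverse of the induced metric. The term $A^0$ is linear in $\partial g$, with coefficients that are smooth functions of $(g,Du)$. The equation is now uniformly elliptic. Interior $C^{1,\alpha}$ and Schauder estimates [GT, Chapters 13 and 6] give $u=O_3(|x|)$.

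*Proof of (a).* By (10), the Minkowski mean curvature $f=-\operatorname{div}F_p(Du)$ is $O(|x|^{-1-\tau})$. Repeat (8) for the metric $\eta$ on a far exterior domain. The additional term is at most $CR\int_{U_R}|f|\le CR^{n-\tau}$. So $u$ is $\Lambda$-maximizing for $\eta$. Proposition 3 gives
$$\psi:=u-a\cdot x=O(|x|^{1-\beta}),$$
and necessarily $|a|\le\theta$.

Let $\Delta_a$ be the Laplacian of the flat metric $\delta_{ij}-a_ia_j$. We use the following elementary fact, valid for $\lambda\in(-1,1)\setminus\{0\}$:
$$\psi=o(|x|)\ \text{ and }\ \Delta_a\psi=O(|x|^{\lambda-2})\quad\Longrightarrow\quad\psi=c+O(|x|^\lambda). \tag{11}$$
To prove it, let $\Gamma$ be the fundamental solution, and subtract the potential of $\Delta_a\psi$. Use the kernel $\Gamma(x-y)$ if $\lambda<0$, and $\Gamma(x-y)-\Gamma(y)$ if $\lambda>0$. The potential is $O(|x|^\lambda)$. The remainder is $\Delta_a$-harmonic and sublinear, so it equals $c+O(|x|^{2-n})$.

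Suppose $\psi=O(|x|^\mu)$ with $1-\tau\le\mu<1$. Schauder estimates for $A^{ij}\psi_{ij}=-A^0$ give $\psi=O_2(|x|^\mu)$. Hence
$$\Delta_a\psi=O\big(|x|^{2\mu-3}+|x|^{-1-\tau}\big).$$
By (11), we may replace $\mu$ by $\max(2\mu-1,1-\tau)$. After finitely many steps, $\mu=1-\tau$.

*Proof of (b).* By (a) and (10), the difference $\varphi=u_1-u_2$ is $O(|x|^{1-\tau})$ and solves a linear equation
$$\Delta_a\varphi=O(|x|^{-\tau})D^2\varphi+O(|x|^{-1-\tau})D\varphi+O(|x|^{-2-\tau})\varphi .$$
Its coefficients satisfy scale-invariant Hölder bounds. If $\varphi=O(|x|^\mu)$, Schauder estimates give $\Delta_a\varphi=O(|x|^{\mu-\tau-2})$.

Apply (11) repeatedly, increasing the exponent slightly if it equals $0$. After finitely many steps, $\varphi$ is bounded. One more application gives $\varphi=c+O(|x|^{-\tau})$.

*Proof of (c).* Let $p=(u_1(x),x)\in M_1$ be far out in an end. If $u_1(x)\ge u_2(x)$, then $d(p,\cdot)=0$ on $M_2$.

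Otherwise, consider a future causal curve from $p$. Since $\limsup|Du_2|<1$, the function $t-u_2$ increases along it at a definite rate with respect to $t$. By (b), the curve meets $M_2$ within coordinate time $O(|x|^{-\tau})$, and it meets $M_2$ only once. So $\sup_{q\in M_2}d(p,q)\to0$ as $p\to\infty$.

The causal future of a compact set meets a Cauchy hypersurface in a compact set. Hence Lemma 1 applies, in both orders, and $M_1=M_2$. ∎

## 7. Proof of Theorem C

In Kruskal coordinates,
$$g=G(-dT^2+dX^2)+r^2d\omega^2,\qquad G=\frac{32m^3}{r}e^{-r/2m},$$
$$z:=T^2-X^2=\Big(1-\frac r{2m}\Big)e^{r/2m}<1 .$$
The exteriors are $\{\pm X>|T|\}$. In each of them, $x=\rho\omega$ with $r=\rho(1+m/2\rho)^2$, and
$$|X|-|T|=e^{(r_*-|t|)/4m},\qquad r_*=r+2m\log\Big(\frac r{2m}-1\Big)=\rho+2m\log\rho+O(1) \tag{12}$$
as $\rho\to\infty$. We apply the preceding sections with $U=\{|x|\ge m\}$ and $\tau=1/2$.

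Boosts of the $(T,X)$-plane are isometries that translate $t$ in each exterior. The isometry $\iota(T,X,\omega)=(-T,X,-\omega)$ acts in each exterior by $(t,x)\mapsto(-t,-x)$.

If a closed hypersurface homeomorphic to $\mathbb R\times S^2$ contains graphs over $U$ in both exteriors, these graphs are neighbourhoods of its two ends. The rest of the hypersurface is then relatively compact. This applies to every spacelike Cauchy hypersurface.

Part (a) is Theorem A(i).

### 7.1 Dirichlet solutions

Let $z_0\in(0,1)$ be the value of $z$ at $r=3m/2$. The hypersurfaces $\{z=\mathrm{const}>0,\ T>0\}$ are spacelike and equidistant. Their volume density is
$$J=\sqrt{zG}\,r^2=4m\sqrt{r^3(2m-r)}.$$
Since $dJ/dz<0$ for $z>z_0$, they have $H<0$ there. These are the classical barriers against the singularity.

Modify $G$ and $r$ for $z\ge(1+z_0)/2$, and extend them to smooth positive functions of $z\in\mathbb R$, keeping $dJ/dz<0$ for $z>z_0$. To do this, extend $G$ and $J$ first and then solve for $r$. The result is a globally hyperbolic metric on $\mathbb R^2\times S^2$. Compact pieces of graphs $T=f(X,\omega)$ have relatively compact domains of dependence in it, as the radial null lines show.

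For both metrics, a causal curve with endpoints in $\{z\le z_0\}$ stays in that set. So the two causal structures agree there.

Let $S\subset\{z\le z_0\}$ be an entire spacelike graph $T=f(X,\omega)$ that contains graphs over $U$ in both exteriors. Let $\Omega$ be the result of removing the two parts $|x|\ge R$ from $S$. We call the entire achronal graph $M$ given by (B3) a *Dirichlet solution of radius $R$*.

We claim that $M\subset\{z\le z_0\}$. Otherwise $z$ has a maximum greater than $z_0$ on $M$, say at a point with $T>0$. There $M$ is maximal and touches a level set of $z$ from the past. This forces the level set to have $H\ge0$, a contradiction. The case $T<0$ is symmetric.

So $M$ lies in $\mathcal K$, and by Lemma 1 it is unique. Each line $x=\mathrm{const}\in U$ crosses $S$. It therefore also crosses $M$, which agrees with $S$ outside a compact set. Thus $M$ contains graphs $u_\pm$ over $U$, and these are maximal on $U_R$.

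**Lemma 5.** *Let $M_j$ be Dirichlet solutions of radii $R_j\to\infty$ that all meet a fixed compact subset of $\{r>2m\}$. Then a subsequence converges smoothly on compact sets to an entire maximal graph in $\{z\le z_0\}$.*

*Proof.* The graphs are achronal and satisfy $|T|\le\sqrt{z_0+X^2}$. So a subsequence converges locally uniformly to an achronal graph $M\subset\{r\ge3m/2\}$, which contains an exterior point. By (B2) it suffices to exclude a null line $\gamma\subset M$.

Suppose $\gamma$ is radial, so that $T=\pm X+c$ and $\omega=\omega_0$. Along it, $z=\pm2cX+c^2$ is bounded above, so $c=0$ and $\gamma$ generates a horizon. Every exterior point is chronologically related to some point of $\gamma$: move along a timelike curve at constant $r$ to $\omega_0$, then along a radial null ray, in the appropriate time direction. This contradicts achronality.

Suppose $\gamma$ has angular momentum $j>0$. It is complete, since $r\ge3m/2$ along it. Its angle $\phi$ in the orbital plane and the function $y=1/r$ satisfy
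$$\dot\phi=\frac{j}{r^2},\qquad \frac{d^2y}{d\phi^2}+y=3my^2 ,$$
and $\dot r$ is bounded.

Assume that $\phi$ ranges over an interval $(0,\Phi)$ with $\Phi\le\pi$. Then $r^{-2}$ is integrable along $\gamma$, so $y\to0$ at both ends. Also $dy/d\phi=-\dot r/j$ is bounded. With $k=\pi/\Phi\ge1$, integration by parts gives
$$0<\int_0^\Phi3my^2\sin k\phi\,d\phi=(1-k^2)\int_0^\Phi y\sin k\phi\,d\phi\le0,$$
which is absurd.

So $\gamma$ sweeps an angle greater than $\pi$, and contains two points with antipodal $\omega$. A rotation about their common axis gives a second null geodesic between them. Hence $\gamma$ is not achronal beyond these points, a contradiction. ∎

It follows that **all Dirichlet solutions of large radius have uniformly bounded tilt on $\{|x|=m\}$**. Otherwise there are radii $R_j\to\infty$ and points with $|x|=m$ at which the tilt tends to infinity. Use the boost isometries to move these points to $t=0$. This contradicts Lemma 5.

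By Lemma 4, the functions $u_\pm$ of a Dirichlet solution of large radius $R$ are therefore $\Lambda$-maximizing on $U_{R'}$ for all $R'\in[R_1,R]$. The constants $\Lambda$ and $R_1$ depend only on $m$.

### 7.2 Proof of (b)

Let $S_R$ be $\{T=0\}$, with its parts over $U$ replaced by the graphs of the functions $\ell_{R,a_\pm}$ from (9). It is invariant under $\iota$. By uniqueness, so is its Dirichlet solution of radius $R$. The functions $u_\pm$ are therefore odd, and each vanishes somewhere on $\{|x|=m\}$. Proposition 3(ii) gives
$$|u_\pm-a_\pm\cdot x|\le C(1+|x|)^{1-\beta}\quad\text{on }U_R,$$
uniformly in $R$. By Lemma 5, a subsequence converges to an entire maximal graph $M^0=\{T=f(X,\omega)\}$. Its functions $u^0_\pm$ are odd and have slopes $a_\pm$.

To see that $M^0$ is a Cauchy hypersurface we use the gravitational time delay, as in Penrose [P]. Null curves in the exterior satisfy $|dt|=\mathfrak n\,|dx|$, where
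$$\mathfrak n=\frac{(1+m/2\rho)^3}{1-m/2\rho}=1+\frac{2m}\rho+O(\rho^{-2}).$$
Let $|x|=\rho$ be large, and choose $y\perp x$ with $|y|=\sqrt\rho$. The segment $x_s=sx+(1-s)y$, $0\le s\le1$, has Euclidean length at most $\rho+\frac12$. On it, $|x_s|\ge\max(s\rho,\sqrt\rho/2)$. Splitting the integral at $s=\rho^{-1/2}$ gives
$$\int\mathfrak n\,|dx_s|\le\rho+m\log\rho+C.$$
The same bound holds for the segment from $-x$ to $y$. By achronality and oddness,
$$2|u^0_\pm(x)|=|u^0_\pm(x)-u^0_\pm(-x)|\le2(\rho+m\log\rho+C).$$
This is the bound in (b). By (12), it implies
$$|X|-|f(X,\omega)|\to\infty\quad\text{as }|X|\to\infty,\text{ uniformly in }\omega. \tag{13}$$

Now take a future-inextendible timelike curve in $\mathcal K$. If it approaches the future singularity, it ends above $M^0\subset\{z\le z_0\}$. Otherwise $T\to\infty$ along it, and hence $|X|\to\infty$. Since $|X|-T$ decreases along the curve, (13) shows that it again ends above $M^0$. The same argument applies to the past. So $M^0$ is a Cauchy hypersurface. ∎

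### 7.3 Proof of (c)

Let $|a_\pm|<1$. Theorem B gives asymptotic flatness, the existence of the limits $c_\pm$, and uniqueness for given $c_\pm$. It remains to realize each pair $(c_+,c_-)$.

By Theorem B(a), $u^0_\pm=a_\pm\cdot x+O_2(|x|^{1/2})$. Let $\zeta$ be a smooth function that vanishes on a large ball, equals $1$ near infinity, and has small gradient. Replacing $u^0_\pm$ by $u^0_\pm+c_\pm\zeta$ turns $M^0$ into another spacelike graph $S$. Take its Dirichlet solution of large radius $R$.

Work in one end, drop the sign, and put $\varphi=u-u^0-c$. Then $\varphi=0$ on $\partial B_R$. Proposition 3(ii) gives
$$\operatorname{osc}_{U_s}\varphi\le Cs^{1-\beta}\qquad\text{for }2m\le s\le R, \tag{14}$$
with $C$ independent of $R$.

Put $|x|_a=\sqrt{|x|^2-(a\cdot x)^2}$. For large $s$, define
$$b=s^{(3-\beta)/2}\,|x|_a^{-1/2}\quad\text{on }\{|x|_a\ge s\}.$$
Then $|Db|\le Cs^{-\beta/2}$ and $\Delta_ab=-b/(4|x|_a^2)$. The coefficients in (10) do not depend on $t$, and $Q[u^0]=0$. Hence, uniformly on $\{|x|_a\ge s\}$ as $s\to\infty$,
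$$Q[u^0\pm b]=\pm\Delta_ab+o(1)|D^2b|+O(|x|^{-3/2})|Db|=\pm(1+o(1))\Delta_ab .$$
Fix $s$ large, and then take $R$ much larger. Since $Q[u^0+b]<0$, the function $\varphi-b$ has no interior maximum in $\{|x|_a\ge s\}\cap\overline B_R$.

Its maximum is not on $\{|x|_a=s\}$ either. Between $|x|_a=s$ and $|x|_a=4s$, the function $b$ drops by $\frac12s^{1-\beta/2}$. By (14), this exceeds the oscillation of $\varphi$ there.

So the maximum is on $\partial B_R$, where it is negative. Thus $\varphi\le b$, and in the same way $\varphi\ge-b$.

These bounds are independent of $R$. By Lemma 5, a subsequence converges to an entire maximal graph with $u_\pm-u^0_\pm\to c_\pm$. It satisfies (13), so it is a Cauchy hypersurface. ∎

### 7.4 Proof of (d)

On the end, let $N=-g(\partial_t,\mathbf n)>0$. Since $\partial_t$ is a Killing field and $\mathrm{Ric}=0$, the Jacobi equation gives
$$\Delta N=|II|^2N .$$
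If $N$ were bounded, we would have $\limsup|Du|<1$. That is impossible when the slope has length one.

Suppose the end is asymptotically flat in a chart $y$, with decay rate $\epsilon$. We may assume $\epsilon<1$. For large $s$, the function $\xi=1-(s/|y|)^\epsilon$ satisfies $0\le\xi\le1$ and $\Delta\xi\ge|II|^2\xi$ on $\{|y|\ge s\}$. By the maximum principle,
$$N\ge\xi\min_{|y|=R}N\quad\text{on }\{s\le|y|\le R\}.$$
Evaluating at a fixed point with $|y|=2s$ bounds $\min_{|y|=R}N$ independently of $R$. Harnack's inequality on annuli then shows that $N$ is bounded, a contradiction. ∎
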